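# Reconstruction of discontinuous wave speeds from the zero-frequency limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caday, de Hoop, Katsnelson and Uhlmann proved that a piecewise smooth wave speed on $\mathbb R^n$ can be reconstructed from waves launched and recorded outside the region where it is unknown. We give a short proof, valid for every measurable speed bounded above and away from zero, and for every region, bounded or not, that omits a ball. For $n\ge2$ it has two steps. The spectral theorem turns the data into weighted integrals of products of harmonic functions, and an explicit choice of these functions turns the integrals into a Fourier transform. A separate elementary argument covers $n=1$.

## 1. Introduction and background

The inverse problem for the wave equation
$$(\partial_t^2-c^2\Delta)u=0\tag{1.1}$$
is to find $c$ in a region $\Omega$ without entering it. For smooth $c$ it is solved by Belishev's boundary control method [2], together with Tataru's unique continuation theorem [17]. Caday, de Hoop, Katsnelson and Uhlmann [4] proved uniqueness and gave a reconstruction for piecewise smooth $c$. Their proof combines scattering control [5], which rests on unique continuation across interfaces, with Fourier integral operators, broken geodesic coordinates and layer stripping.

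Two other approaches are closer to the one taken here. Lavrent'ev [11] found that the low-frequency data depend linearly on $c^{-2}$; see [10] for a derivation and for later work of Ramm and others. That argument expands the outgoing field about a constant background and assumes a compactly supported perturbation, so it does not cover the setting of [4]. Pestov, Bolgova and Kazarina [13] used boundary control to compute inner products of harmonic functions, and Liu and Oksanen [12] obtained the Fourier transform of $c^{-2}$ in this way from Calderón's exponentials [6]. Those arguments concern compact domains and require a controllability theorem.

We obtain such inner products at zero frequency, as Lavrent'ev did, but directly from the spectral theorem. This requires no background medium, decay of waves or controllability. A Kelvin transform then handles unbounded $\Omega$. Since $c$ is never differentiated, interfaces play no role.

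The data are those of [4]. Assume $\overline\Omega\ne\mathbb R^n$, put $U=\mathbb R^n\setminus\overline\Omega$, and suppose $c$ is known on $U$. The *outside measurement operator* is
$$\mathcal F\colon (f_0,f_1)\longmapsto u|_{\mathbb R\times U},$$
where $u$ solves (1.1) with Cauchy data $(f_0,f_1)\in H^1\oplus L^2$ compactly supported in $U$.

**Theorem 1.** *Let $n\ge1$, and let $c>0$ satisfy $c,c^{-1}\in L^\infty(\mathbb R^n)$. Then $\mathcal F$ determines $c$. Explicitly, formula (3.4) for $n\geq 2$, and formula (4.3) for $n=1$, give $c$ at almost every point of $\overline\Omega$, including every point where $c$ is continuous.*

This contains the uniqueness theorem of [4]. (The values of $c$ on a null set, such as the interfaces themselves, do not affect (1.1).) The other two results announced in the introduction of [4] follow from it.

**Theorem 2.** *Suppose also that $\partial\Omega$ is smooth and $c$ is piecewise smooth. Let $y$ be a regular point with boundary normal coordinates $(p,T)$. From $(p,T)$ and $\mathcal F$ one can compute $y$, $c(y)$, and the travel times at which the shortest path from $p$ to $y$ crosses a discontinuity of $c$.*

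Our formulas take the place of the scattering control and wave packet formulas of [4], which are neither used nor rederived.

Section 2 proves the zero-frequency identity, and Section 3 deduces Theorem 1 for $n\ge2$. Section 4 treats $n=1$ and, as a by-product, finite observation times. Section 5 proves Theorem 2.

**Notation and conventions.** We write $\rho=c^{-2}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^n,\rho\,dx)$. The Fourier transform is $\widehat G(\xi)=\int e^{-i\xi\cdot z}G(z)\,dz$.

## 2. Measurements at zero frequency

### 2.1 Solution operators

Let $A=-c^2\Delta$ be the nonnegative self-adjoint operator on $L^2(\rho\,dx)$ associated with the closed form $\int|\nabla f|^2dx$ on $H^1(\mathbb R^n)$. Its domain is
$$H^2(\mathbb R^n)=\{f\in L^2:\Delta f\in L^2\}.$$
It is injective, because $Af=0$ forces $\nabla f=0$. The finite energy solution of (1.1) with Cauchy data $(0,f)$ is
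$$u^f(t)=\frac{\sin(t\sqrt A)}{\sqrt A}\,f,\qquad \|u^f(t)\|\le |t|\,\|f\|.$$

### 2.2 Inner products of probes

**Definition.** A *probe* is a smooth function $\phi\in L^2(\mathbb R^n)$ with $\Delta\phi\in C_c^\infty(U)$.

This notion does not involve $c$. For probes $\phi,\psi$, set
$$Q(\phi,\psi)=\lim_{s\downarrow0}\frac1{2s}\int_0^\infty te^{-st}\int_U\mathcal F(0,c^2\Delta\phi)(t,x)\,\Delta\psi(x)\,dx\,dt.\tag{2.1}$$
Everything on the right is known.

**Lemma 2.1.** *The limit exists, and*
$$Q(\phi,\psi)=\int_{\mathbb R^n}\rho\,\phi\,\psi\,dx.$$

*Proof.* By bilinearity we may take $\phi,\psi$ real. Both lie in the domain of $A$, and the inner integral in (2.1) equals $\langle u^{A\phi}(t),A\psi\rangle$. For $\lambda\ge0$,
$$\frac1{2s}\int_0^\infty te^{-st}\,\frac{\sin(t\sqrt\lambda)}{\sqrt\lambda}\,dt=-\frac1{2s}\,\frac{d}{ds}\,\frac1{\lambda+s^2}=\frac1{(\lambda+s^2)^2}.$$
Let $\mu$ be the spectral measure of $A$ for the pair $\phi,\psi$, a finite signed measure on $[0,\infty)$. By Fubini's theorem, the expression under the limit in (2.1) is
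$$\int\frac{\lambda^2}{(\lambda+s^2)^2}\,d\mu(\lambda).$$
Since $A$ is injective, $\mu(\{0\})=0$. By dominated convergence the integral tends to $\mu([0,\infty))=\langle\phi,\psi\rangle$. ∎

## 3. Uniqueness and reconstruction by Fourier inversion

In this section $n\ge2$, and we choose probes whose products are Fourier exponentials. Given $\xi\in\mathbb R^n$, take orthonormal coordinates $z_1,\dots,z_n$ in which $\xi\cdot z=|\xi|z_1$, and put $\zeta=z_1+iz_2$. Calderón's exponentials [6] are
$$E^+(z)=e^{-i|\xi|\zeta/2},\qquad E^-(z)=e^{-i|\xi|\bar\zeta/2}.$$
They are harmonic, being holomorphic and antiholomorphic in $\zeta$, and $E^+E^-=e^{-i\xi\cdot z}$.

### 3.1 Bounded regions

If $\Omega$ is bounded, choose $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $\overline\Omega$. Then $\chi E^\pm$ are probes, and Lemma 2.1 reads
$$Q(\chi E^+,\chi E^-)=\widehat{\chi^2\rho}\,(\xi).$$
Fourier inversion recovers $c$ on $\overline\Omega$.

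### 3.2 Arbitrary regions

In general the probes must be harmonic near infinity and decay there. We arrange this by inversion, as is done for related density questions in [7, 8]. Write $x^*=x/|x|^2$. We use two textbook facts.

* If $H$ is harmonic on $\mathbb R^n$, its Kelvin transform $|x|^{2-n}H(x^*)$ is harmonic on $\mathbb R^n\setminus\{0\}$ [1, Theorem 4.7].
* If $G\in L^1(\mathbb R^n)$, then $(2\pi)^{-n}\int e^{i\xi\cdot z-\varepsilon|\xi|^2}\widehat G(\xi)\,d\xi\to G(z)$ as $\varepsilon\downarrow0$, almost everywhere and at every point of continuity [16, Chapter I].

*Proof of Theorem 1 for $n\ge2$.* Translate so that $0\in U$. Choose a smooth $\chi$ that vanishes near $0$ and equals $1$ outside a compact subset of $U$. Let $m=2$ if $n=2$, and $m=1$ if $n\ge3$. In both cases
$$n+2m>4.\tag{3.1}$$
Define
$$H_2^+=\zeta^mE^+,\qquad H_2^-=\bar\zeta^{\,m}E^-,\qquad H_j^\pm=z_jE^\pm\quad(3\le j\le n).$$
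These functions are harmonic: the first two are holomorphic or antiholomorphic in $\zeta$, and $E^\pm$ do not depend on $z_j$ for $j\ge3$. They are $O(|z|^m)$ at the origin, and
$$\sum_{j=2}^nH_j^+(z)H_j^-(z)=|z|^{2m}e^{-i\xi\cdot z}.\tag{3.2}$$

Now set
$$\phi_{j,\xi}^\pm(x)=\chi(x)\,|x|^{2-n}H_j^\pm(x^*).$$
Each of these is smooth, and harmonic outside a compact subset of $U$. It is $O(|x|^{2-n-m})$ at infinity, hence square integrable by (3.1). So it is a probe.

Apply Lemma 2.1 and (3.2), and substitute $x=z^*$, $dx=|z|^{-2n}dz$:
$$\sum_{j=2}^nQ(\phi^+_{j,\xi},\phi^-_{j,\xi})=\int(\chi^2\rho)(x)\,|x|^{4-2n-2m}e^{-i\xi\cdot x^*}dx=\widehat G(\xi),\tag{3.3}$$
where
$$G(z)=|z|^{2m-4}(\chi^2\rho)(z^*).$$
The function $G$ has compact support because $\chi$ vanishes near $0$, and it is integrable by (3.1).

Near $\overline\Omega$ we have $\chi=1$, so $\rho(x)=|x|^{2m-4}G(x^*)$ there. Inversion preserves null sets and points of continuity. Therefore
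$$c(x)^{-2}=\frac{|x|^{2m-4}}{(2\pi)^n}\,\lim_{\varepsilon\downarrow0}\int_{\mathbb R^n}e^{i\xi\cdot x^*-\varepsilon|\xi|^2}\sum_{j=2}^nQ(\phi^+_{j,\xi},\phi^-_{j,\xi})\,d\xi\tag{3.4}$$
for almost every $x\in\overline\Omega$, and for every $x\in\overline\Omega$ at which $c$ is continuous. ∎

## 4. One dimension and finite time

On the line, harmonic functions are affine, and zero frequency carries too little information. The one-dimensional problem is classical, going back to Kreĭn's theory of strings [9]. For completeness we give a proof by the method of Sondhi and Gopinath [14] and Belishev [2].

### 4.1 Mass of a domain of influence

Let $C_t=\cos(t\sqrt A)$, so that $C_tf=\partial_tu^f(t)$. Let $d$ denote travel time. For $n=1$ this is $d(x,x')=|\int_x^{x'}c^{-1}|$, and for piecewise smooth $c$ in higher dimensions it is the distance in the metric $c^{-2}dx^2$. For an open ball $V$, the set $V_T=\{x:d(x,V)<T\}$ is bounded.

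**Definition.** The speed $c$ has *property (D)* if, for every open ball $V$, every $T>0$ and every $g\in L^2$,
$$C_tg=0\text{ on }V\text{ for all }0\le t<T\quad\Longleftrightarrow\quad g=0\text{ on }V_T.\tag{4.1}$$

**Lemma 4.1.** *If $n=1$, every $c$ as in Theorem 1 has property (D).*

We prove this in Section 4.3.

**Lemma 4.2.** *Suppose $c$ has property (D). Let $V$ be a ball with $\overline V\subset U$, and let $h$ be a real smooth function with $\Delta h\in C_c^\infty(U)$. Then $\int_{V_T}\rho h^2dx$ can be computed from the measurements for $0\le t\le2T$.*

*Proof.* Consider finite sums $w=\sum C_{t_i}f_i$ with $0\le t_i<T$ and real $f_i\in C_c^\infty(V)$. Since $C_t$ is self-adjoint, (4.1) says that they have the same orthogonal complement as $L^2(V_T)$. They thus form a dense subspace of the real space $L^2(V_T)$. Completing the square gives
$$\int_{V_T}\rho h^2dx=\sup_w\Big(2\int\rho\,wh\,dx-\|w\|^2\Big).\tag{4.2}$$
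Both terms on the right are measured, because for $f,f'\in C_c^\infty(V)$ and $0\le t,t'<T$,
$$\langle C_tf,C_{t'}f'\rangle=\tfrac12\langle C_{t+t'}f+C_{|t-t'|}f,\;f'\rangle,$$
$$\int\rho\,(C_tf)\,h\,dx=\int_V\rho fh\,dx+\int_0^t\!\!\int_Uu^f(r,x)\,\Delta h(x)\,dx\,dr.$$
The first identity is the product formula for cosines. For the second, note that $C_tf$ and $u^f(t)$ vanish outside $V_T$. We may therefore cut $h$ off outside a large ball, and integrate $\frac d{dt}\langle C_tf,h\rangle=-\langle u^f(t),Ah\rangle$. ∎

### 4.2 Recovery of the speed

*Proof of Theorem 1 for $n=1$.* Translate so that $[-a,0]\subset U$ for some $a>0$, and let $V=(-a,0)$. Take $h$ smooth, with $h=0$ for $x\le-a$ and $h=1$ for $x\ge0$. Let $X$ be the inverse of the bi-Lipschitz function $x\mapsto\int_0^xc^{-1}$, so that $X'=c\circ X$ almost everywhere. By Lemmas 4.1 and 4.2 we know
$$M(T)=\int_{V_T}\rho h^2dx-\int_V\rho h^2dx=\int_0^{X(T)}\rho\,dx=\int_0^T\frac{dt}{c(X(t))}.$$
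Consequently
$$X(T)=\int_0^T\frac{dt}{M'(t)},\qquad c(X(T))=\frac1{M'(T)}.\tag{4.3}$$
The second equality holds for almost every $T>0$, and whenever $c$ is continuous at $X(T)$. This recovers $c$ to the right of $V$, and reflection recovers it to the left. ∎

Lemma 4.2 also gives a finite-time statement in every dimension. It is not needed for Theorems 1 and 2.

**Corollary 4.3.** *If $c$ has property (D), the measurements for $0\le t\le2T$ determine $c$ on $\{x:d(x,U)<T\}$.*

*Proof.* For $n=1$ use (4.3). For $n\ge2$, polarizing (4.2) gives $\int_{V_T}\rho E^+E^-dx$, the Fourier transform of $\rho\mathbf 1_{V_T}$; compare [12]. The sets $V_T$ with $\overline V\subset U$ cover the stated region. ∎

*Remark.* For $n\ge2$, property (D) follows from the two facts on which scattering control is built [5, §2.1.1]. They state that a solution $u\in C(\mathbb R;H^1)$ vanishes on $\{d(x,x_0)+|t|<T\}$ if its Cauchy data vanish on $\{d(x,x_0)<T\}$, or if it vanishes near $[-T,T]\times\{x_0\}$. For piecewise smooth speeds the latter is [15, Theorem 6.1]. Applying them to $u^g$, for all $x_0\in V$ and all smaller $T$, gives (4.1). So Corollary 4.3 applies whenever scattering control does.

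### 4.3 Proof of Lemma 4.1

*The implication $\Leftarrow$.* Let $f\in C_c^\infty(V)$ be real. Then $u=u^f$ belongs to $C^1(\mathbb R;H^2)\cap C^2(\mathbb R;H^1)$. Put $e=\rho u_t^2+u_x^2$ and $\delta(x)=d(x,V)$, so that $e_t=(2u_tu_x)_x$ and $|\delta'|\le\sqrt\rho$. Let $\beta$ be smooth and nondecreasing, vanishing exactly on $(-\infty,0]$ and constant on $[1,\infty)$. Then
$$\frac d{dt}\int\beta(\delta-t)\,e\,dx=-\int\beta'(\delta-t)\,(e+2\delta'u_tu_x)\,dx\le0.$$
The integral on the left vanishes at $t=0$. Hence for $t\ge0$ we have $C_tf=u_t=0$ where $\delta>t$. If $g=0$ on $V_T$, it follows that $\langle C_tg,f\rangle=\langle g,C_tf\rangle=0$ for $0\le t<T$.

*The implication $\Rightarrow$.* We use an entire function argument in the manner of Bennewitz [3]. Take $V=(-a,0)$, and note that $g=C_0g=0$ on $V$. By symmetry it suffices to show that $g=0$ on $(0,L)$ whenever $\int_0^L\sqrt\rho\,dx<T$.

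Mollifying $\sqrt\rho$ gives a smooth $b>0$ with
$$\sigma:=\int_0^L\max(b,\rho/b)\,dx<T.$$
If $v''=s^2\rho v$ with $s\in\mathbb C$ and $|s|\ge1$, then $N=|v'|+|s|\,b\,|v|$ satisfies
$$N'\le\big(|s|\max(b,\rho/b)+|b'|/b\big)N$$
almost everywhere. By Grönwall's inequality, with $K$ independent of $s$,
$$\sup_{[0,L]}|v|\le Ke^{\sigma|s|}\big(|v(0)|+|v'(0)|\big).\tag{4.4}$$

Choose $\theta\in(0,\pi/2)$ with $T\cos\theta>\sigma$, and let $s\to\infty$ along the rays $\arg s=\pm\theta$. The function
$$r_s=(A+s^2)^{-1}g=\frac1s\int_0^\infty e^{-st}C_tg\,dt$$
is $O(|s|^{-2})$ in $L^2(\mathbb R)$. By hypothesis it is $O(|s|^{-2}e^{-T\operatorname{Re}s})$ in $L^2(V)$. Since $r_s\in H^2(\mathbb R)$ and $r_s''=s^2\rho r_s$ on $V$, Sobolev's inequality on $V$ gives
$$|r_s(0)|+|r_s'(0)|=O(e^{-T\operatorname{Re}s}).\tag{4.5}$$

For any $s\in\mathbb C$, let $q_s$ solve $-q''+s^2\rho q=\rho g$ on $[0,L]$ with $q(0)=q'(0)=0$. On the two rays $r_s$ solves the same equation, so (4.4) and (4.5) apply to $v=r_s-q_s$. They show that $q_s\to0$ in $L^2(0,L)$ along these rays. The same holds along the opposite rays, since $q_{-s}=q_s$.

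On the other hand,
$$q_s=-\sum_{k\ge0}s^{2k}J^k(Jg),\qquad Jv(x)=\int_0^x(x-x')\rho(x')v(x')\,dx',$$
and $J^k$ has norm at most $(L^2\|\rho\|_\infty)^k/(2k)!$ on $L^\infty(0,L)$. So for each $\eta\in L^2(0,L)$, the function $s\mapsto\int_0^Lq_s\eta\,dx$ is entire and of exponential type. It tends to zero along four rays that cut the plane into sectors of opening less than $\pi$. By the Phragmén–Lindelöf theorem it is bounded, and by Liouville's theorem it is zero. Thus $q_s=0$, and so $g=0$ on $(0,L)$. ∎

## 5. Recovery of coordinates and interfaces

In the setting of [4], $c$ is smooth up to each side of a family of disjoint smooth hypersurfaces. A *regular point* $y$ lies on none of them and has a unique shortest path to $\partial\Omega$, transversal to the interfaces and to $\partial\Omega$. Its *boundary normal coordinates* are the endpoint $p$ and the length $T$ of that path. The definition in [4] also excludes focal points, which we do not need to do.

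*Proof of Theorem 2.* Theorem 1 reconstructs $c$ almost everywhere. This gives its singular support, its values off that set, and its one-sided limits on it.

Let $\gamma\colon[0,T]\to\overline\Omega$ be the shortest path from $p$ to $y$, parametrized by travel time. By Fermat's principle, $\gamma$ leaves $p$ along the inward normal, is a geodesic between interfaces, and is transmitted through each interface according to Snell's law. It therefore solves an initial value problem whose coefficients are now known. Tracing it gives $y=\gamma(T)$, the value $c(y)$, and the times at which $c\circ\gamma$ jumps. ∎

*Remark.* The segment $\gamma([0,T))$ lies in $\{d(\cdot,U)<T\}$, and $c$ is continuous at $y$. By Corollary 4.3 and the remark after it, Theorem 2 therefore needs measurements only up to time $2T$, the observation time used in [4].
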